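\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}
\usepackage[authoryear,round]{natbib}

\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$ \bigskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}

\title{\large\bf A short proof of existence and uniqueness for reflecting
diffusions in planar domains with corners and cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Costantini and Kurtz proved that a semimartingale diffusion with oblique
reflection in a planar, piecewise $C^1$ domain exists and is unique in
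distribution, under a condition on the directions of reflection that is
optimal for convex polygons. We give a short proof of their theorem.
Their quantitative assumptions on the boundary near corners and cusps
turn out to be unnecessary.

Uniqueness comes from a Harnack inequality on small arcs around a
singular point. It is proved by making two paths cross, in the same way
for corners and for cusps. The only result on reflecting diffusions that
we quote is well-posedness in a $C^1$ domain without corners.

\section{Introduction}\label{sec:intro}

The main difficulty in characterizing an obliquely reflecting diffusion
in a piecewise smooth domain is to show that it can leave a singular
boundary point in only one way. For Brownian motion this was done by
\citet{VW85} in a wedge, by \citet{KW91} in a smooth cone and, in the
semimartingale case, by \citet{TW93} and \citet{DW96} in orthants and
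convex polyhedra. For curved faces and variable coefficients,
\citet{DI93} obtained pathwise uniqueness, but their hypothesis at the
corners is more restrictive than that of \citet{DW96}.

In the plane the gap was closed by \citet{CK22b}. Their Theorems 3.14
and 3.18 say that, for every initial distribution, the stochastic
differential equation with reflection has a strong Markov solution and
that all solutions have the same distribution. For convex polygons with
a constant direction of reflection on each side, their hypothesis is the
necessary condition of \citet{DW96}.

Their proof uses a localization theorem for constrained martingale
problems to assemble three earlier papers. Existence and Markov
selection come from \citet{CK19}. Uniqueness at a cusp comes from
\citet{CK18}, and rests on a Lyapunov function, a scaling limit and a
coupling. Uniqueness at the other corners comes from \citet{CK22a}, and
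rests on a reverse ergodic theorem for inhomogeneous killed Markov
chains. The hypotheses of that theorem are verified through a second
scaling limit, a coupling, and auxiliary functions built from the theory
of reflecting Brownian motion in a cone.

Here we prove the same existence and uniqueness statements (Theorems
\ref{th:exist} and \ref{th:uniq}), under weaker assumptions on the
domain (Remark \ref{re:compare}), without using any of those results.
The proof of uniqueness has three steps.
\begin{enumerate}
\item Take logarithmic polar coordinates at a corner and divide by the
angular width of the domain. Whether or not the corner is a cusp, the
domain becomes an almost flat strip of width one. The process crosses
such a strip with a probability that is bounded below.
\item A path that crosses the strip meets every path that runs along it.
This gives a Harnack inequality on small arcs centered at the corner.
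\item By the Harnack inequality, two potentials of the process stopped
at the corners are almost proportional on suitable small arcs. Hence the
resolvent does not depend on where a solution coming from the corner
hits those arcs.
\end{enumerate}
We never need to know whether a corner is reached, and we do not assume
that solutions are Markov. Besides standard stochastic analysis, we use
only the theorem of \citet{DI93} for a domain with a single $C^1$ face.
The second step is planar, so the method does not recover the results of
the papers above in higher dimension or for abstract constrained
martingale problems.

Several ingredients have antecedents. Deriving a planar Harnack
inequality from a curve on which the function is large is classical; see
\citet{Ser56}. The closest version for reflecting processes that we know
is in Section 7 of \citet{BB24}, who treat Brownian motion in a quadrant
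by passing to a strip and forcing the process to touch both sides. Lemma
\ref{le:harnack} is the same argument. What is added here is a crossing
estimate that is uniform over curved corners and cusps, and its use to
prove uniqueness in distribution. Rescaling a cusp by its width appears
in \citet{CK18}, and cutting the path at its returns to the corner is
standard in the uniqueness proofs cited above. For existence we use the
familiar approximation by small jumps from the boundary (see, e.g.,
\citealp{KW07}). Lemma \ref{le:osc} is a deterministic form of the time
change argument of \citet{Kur90}, as used in Theorem 4.1 of
\citet{CK18}.

Section \ref{sec:strip} states the crossing estimate, which is proved in
Appendix \ref{sec:app}. Section \ref{sec:main} contains the assumptions
and the proofs of existence and uniqueness.

Throughout, $B_r(x)$ is the open disc with center $x$ and radius $r$,
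$B_r:=B_r(0)$, and $y_1,y_2$ are the coordinates of $y\in\R^2$. The
number of elements of a finite set $I$ is $|I|$. We use the conventions
$\inf\emptyset=\infty$ and $e^{-\infty}=0$.

\section{A crossing estimate for reflecting processes in a strip}
\label{sec:strip}

This section concerns a uniformly elliptic It\^o process in an almost
flat strip. Of the reflection we require only that it be uniformly
transversal. No Markov property or uniqueness is involved.

Fix $\kappa\in(0,1]$ and $\Lambda\geq1$, and set $\delta:=\kappa/52$.
Let $h_0,h_1$ be continuous functions on $[-2,2]$ with $|h_0|\leq\delta$
and $|h_1-1|\leq\delta$. We call their graphs the lower and the upper
side of
\[\Sigma:=\{y:\ |y_1|\leq2,\ h_0(y_1)\leq y_2\leq h_1(y_1)\}.\]

\begin{condition}\label{co:Y}
$Y$ is a continuous, adapted process starting at a point $y=(0,y_2)$
with $0\leq y_2\leq1$. Up to the time $\eta:=\inf\{t:|Y_1(t)|=2\}$ it
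stays in $\Sigma$ and has the form $Y=y+Z+K$, where:
\begin{itemize}
\item[(i)] $Z(t)=\int_0^t\tilde b\,ds+\int_0^t\tilde\sigma\,dW$ for a
Brownian motion $W$ and progressively measurable coefficients such that
$|\tilde b|\leq\Lambda$ and the eigenvalues of
$\tilde\sigma\tilde\sigma^T$ lie in $[\Lambda^{-1},\Lambda]$.
\item[(ii)] $K(t)=\int_0^tv\,dl$, with $l$ continuous and nondecreasing
and $|v|=1$. For $dl$-almost every time, either $Y$ is on the lower side
and $v_2\geq\kappa$, or $Y$ is on the upper side and $v_2\leq-\kappa$.
\end{itemize}
\end{condition}

\begin{theorem}\label{th:strip}
There is $p>0$, depending only on $\kappa$ and $\Lambda$, such that
under Condition \ref{co:Y} the following event has probability at least
$p$: there are times $t_1<t_2<\eta\wedge2$ such that $Y(t_1)$ and
$Y(t_2)$ lie on opposite sides of $\Sigma$ and $Y_1>0$ on $[t_1,t_2]$.
\end{theorem}

The proof is in Appendix \ref{sec:app}.

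\section{Existence and uniqueness in a planar domain with corners and
cusps}\label{sec:main}

We first state the assumptions and describe the domain near a corner
(Lemma \ref{le:polar}). Next we construct a solution (Theorem
\ref{th:exist}). We then show that a solution is determined until it
reaches a corner (Lemma \ref{le:stopped}), and prove the Harnack
inequality (Lemma \ref{le:harnack}). This inequality identifies the
discounted occupation measure of a solution that starts at a corner
(Lemma \ref{le:corner}), and uniqueness follows (Theorem \ref{th:uniq}).

\subsection{Assumptions}

\begin{condition}\label{co:D}\hfill
\begin{itemize}
\item[(i)] $D\subset\R^2$ is a bounded domain with
$D=\bigcap_{i=1}^mD^i$ and $\overline D=\bigcap_{i=1}^m\overline{D^i}$.
Each $D^i=\{\psi^i>0\}$ is a bounded domain, with $\psi^i\in C^1(\R^2)$
and $\nabla\psi^i\neq0$ on $\{\psi^i=0\}$. On $\partial D^i$ we write
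$n^i:=\nabla\psi^i/|\nabla\psi^i|$.
\item[(ii)] Let $I(x):=\{i:x\in\partial D^i\}$. Only finitely many
points have $|I(x)|>1$. Those that lie on $\partial D$ are called
{\em corners}, and they have $|I(x)|=2$. The set of corners is denoted
by $\V$.
\item[(iii)] If a corner $c$ is a {\em cusp}, meaning that
$I(c)=\{i,j\}$ and $n^i(c)=-n^j(c)$, then $D\cap B_r(c)$ is connected
for all small $r$.
\end{itemize}
\end{condition}

Let $g^1,\dots,g^m$ be vector fields on $\R^2$, with $|g^i|=1$ on
$\partial D^i$. For $x\in\partial D$ put
\[G(x):=\Big\{\sum_{i\in I(x)}a_ig^i(x):a_i\geq0\Big\},\qquad
N(x):=\Big\{n:\liminf_{\overline D\setminus\{x\}\ni z\to x}
\frac{n\cdot(z-x)}{|z-x|}\geq0\Big\}.\]

\begin{condition}\label{co:G}\hfill
\begin{itemize}
\item[(i)] Each $g^i$ is Lipschitz, and
$2\kappa:=\min_i\inf_{\partial D^i}g^i\cdot n^i>0$.
\item[(ii)] For each $x\in\partial D$, some $e(x)\in N(x)$ satisfies
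$e(x)\cdot g>0$ for all $g\in G(x)\setminus\{0\}$.
\end{itemize}
\end{condition}

\begin{condition}\label{co:A}
The coefficients $b:\R^2\to\R^2$ and $\sigma:\R^2\to\R^{2\times2}$ are
Lipschitz, and $\sigma$ is invertible at each corner.
\end{condition}

These three conditions are in force from now on.

\begin{remark}\label{re:compare}
They are Conditions 3.1, 3.4 and 3.9 of \citet{CK22b}, with two
requirements removed. At a corner $c$ that is not a cusp, that paper
assumes $|n^i(x)-n^i(c)|=O(|x-c|)$ and $n^i(c)\cdot(x-c)=O(|x-c|^2)$
along $\partial D^i$. At a cusp, it assumes that the offset of a side
from the common tangent, divided by the width of the cusp, has a finite
limit. For example, a side $x_2=x_1^{3/2}$ at a corner, or the cusp
$x_1^2<x_2<x_1^2+x_1^3$, is allowed here and not there.
\end{remark}

\begin{definition}\label{def:sol}
A continuous $\overline D$-valued process $X$ is a {\em solution} if its
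probability space carries a standard Brownian motion $W$, a continuous
nondecreasing process $\lambda$ and a measurable process $\gamma$ with
the following properties. For each $t$, $W(t+\cdot)-W(t)$ is independent
of the history of $(X,W,\lambda,\gamma)$ up to time $t$. Almost surely,
\begin{equation}\label{eq:SDER}
\begin{gathered}
X(t)=X(0)+\int_0^tb(X)\,ds+\int_0^t\sigma(X)\,dW+\int_0^t\gamma\,d\lambda,
\qquad t\geq0,\\
X(t)\in\partial D,\quad\gamma(t)\in G(X(t)),\quad|\gamma(t)|=1
\qquad\text{for $d\lambda$-a.e. }t.
\end{gathered}
\end{equation}
\end{definition}

We write $\{\F_t\}$ for the usual augmentation of that history; $W$ is
an $\{\F_t\}$-Brownian motion.

\begin{remark}\label{re:basic}
Every solution has the following two properties.

(a) Let $\tau$ be a stopping time. Under any probability measure whose
density with respect to $\P$ is $\F_\tau$-measurable and vanishes on
$\{\tau=\infty\}$, the process $X(\tau+\cdot)$ is a solution. Indeed,
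$W(\tau+\cdot)-W(\tau)$ is an $\{\F_{\tau+t}\}$-Brownian motion under
such a measure.

(b) $X$ spends zero Lebesgue time at each corner $c$. Indeed, the
occupation times formula \citep[Corollary VI.1.6]{RY99} gives
$\int\one_{\{X_1=c_1\}}(\sigma\sigma^T)_{11}(X)\,dt=0$, and
$(\sigma\sigma^T)_{11}(c)>0$.
\end{remark}

When we work near one corner we place it at the origin and identify
$\R^2$ with $\mathbb C$. We write $S_r:=\overline D\cap\partial B_r$.

\begin{lemma}\label{le:polar}
Let $0$ be a corner. For small $r_0>0$ there are $C^1$ functions
$\theta_0<\theta_1$ on $(0,r_0]$, with values in a common interval of
length $4$, such that
\[S_r=\{re^{\mathrm i\theta}:\theta_0(r)\leq\theta\leq\theta_1(r)\}
\quad(0<r\leq r_0),\qquad
\lim_{r\to0}r\theta_0'(r)=\lim_{r\to0}r\theta_1'(r)=0.\]
Each of the two {\em sides} $\theta=\theta_0(r)$ and
$\theta=\theta_1(r)$ is an arc of a single $\partial D^i$.
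\end{lemma}

\begin{proof}
Let $I(0)=\{i,j\}$. Near $0$ we have $D=D^i\cap D^j$, and each of
$\partial D^i$, $\partial D^j$ consists of two $C^1$ arcs issuing from
$0$. If $z(s)$ is such an arc, parametrized by length, then $z'(s)$ and
$z(s)/|z(s)|$ both tend to $z'(0)$ as $s\to0$. So near $0$ the arc is a
polar graph $\theta(r)$, and $\theta(0+)$ exists. Moreover
$r\theta'(r)$, the tangent of the angle between $z$ and $z'$, tends to
$0$.

By Condition \ref{co:D}(ii), the four arcs are disjoint in a small
punctured disc, which they cut into four sectors. Crossing an arc
changes the sign of exactly one of $\psi^i,\psi^j$. Hence, in this disc,
$D$ consists of one sector or of two nonadjacent ones. At a cusp the
second case is excluded by Condition \ref{co:D}(iii). At any other
corner it is excluded because it leaves no point where $\psi^i$ and
$\psi^j$ are both negative, whereas $-s(n^i(0)+n^j(0))$ is such a point
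for small $s>0$. Finally, the sector lies in $D^i$, so its limiting
opening is at most $\pi<4$.
\end{proof}

We take $r_0$ so small that $\overline{B_{r_0}}$ contains no other
corner and $\sigma$ is invertible on it.

\subsection{Existence}

We replace reflection by small jumps into $D$.

\begin{lemma}\label{le:jumps}
For large $k$ there are Borel maps $J_k:\partial D\to\R^2$ such that
$x+J_k(x)\in D$ for all $x$, $\inf|J_k|>0$, $\sup|J_k|\to0$, and the
following holds.
\begin{itemize}
\item[(J)] If $x\in\partial D$ and $v\cdot g>0$ for all
$g\in G(x)\setminus\{0\}$, then there are $a>0$ and a neighborhood $U$
of $x$ such that $v\cdot J_k\geq a|J_k|$ on $U\cap\partial D$ for all
large $k$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that each corner $c$ is the limit of points $c^k\in D$ such
that $(c^k-c)/|c^k-c|$ converges to an element of $G(c)$. Let $c=0$ and
$I(0)=\{i,j\}$, where $\partial D^i$ contains one of the sides. Let $w$
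be the unit tangent at $0$ that points along this side. All vector
fields in the rest of this paragraph are evaluated at $0$. If
$g^j\cdot n^i>0$, take $c^k:=g^j/k$. Otherwise
\[g:=(g^i\cdot n^i)\,g^j-(g^j\cdot n^i)\,g^i\]
belongs to $G(0)$ and satisfies $e(0)\cdot g>0$ and $g\cdot n^i=0$. Thus
$g$ is a multiple of $w$, and it is a positive multiple because
$e(0)\in N(0)$ gives $e(0)\cdot w\geq0$. So $w\in G(0)$. Take points
$x^k\to0$ on the side, and $c^k\in D$ with $|c^k-x^k|\leq|x^k|/k$. This
proves the claim.

Put $J_k(x):=c^k-x$ if $|x-c|<|c^k-c|/k$ for a corner $c$. The rest of
$\partial D$ is compact and contains no corner. On it, put
$J_k(x):=\alpha_kg^i(x)$, where $I(x)=\{i\}$. By Condition
\ref{co:G}(i), we can choose $\alpha_k\in(0,1/k)$ so that
$x+J_k(x)\in D$ on this set. Property (J) follows from the claim, the
continuity of the $g^i$, and the inclusion $I(z)\subseteq I(x)$ for $z$
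near $x$.
\end{proof}

Call $x:[s,t]\to\R^2$ a {\em $k$-path driven by $z$} if $z$ is
continuous, $z(s)=0$, and $x-x(s)-z$ is a right continuous step function
with finitely many jumps, each of which occurs at a time $u$ with
$x(u-)\in\partial D$ and equals $J_k(x(u-))$.

\begin{lemma}\label{le:osc}
For each $\epsilon>0$ there is $n$ such that, if $k\geq n$ and
$\sup|z|\leq1/n$, the jumps of any $k$-path driven by $z$ have total
length at most $\epsilon$.
\end{lemma}

\begin{proof}
Suppose that for each $n$ there is a counterexample, with $k=k_n\geq n$.
Starting at its initial point, lay its jumps end to end. Let
$y^n:[0,\epsilon]\to\R^2$ follow this polygonal line at unit speed. On
each edge, $(y^n)'=J_{k_n}(x)/|J_{k_n}(x)|$ for a point
$x\in\partial D$ within distance $1/n+\sup|J_{k_n}|$ of $y^n$. Along a
subsequence, $y^n$ therefore converges uniformly to a Lipschitz path $y$
in $\partial D$. By (J), if $u<\epsilon$ and $v\cdot g>0$ for all
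$g\in G(y(u))\setminus\{0\}$, then for some $a>0$
\[v\cdot(y(u+h)-y(u))\geq ah\qquad\text{for all small }h>0.\]
The choice $u=0$, $v=e(y(0))$ shows that $y$ is not constant. Hence
$y(u)$ is not a corner for some $u<\epsilon$; say $I(y(u))=\{i\}$. The
choice $v=n^i(y(u))$ now gives $\psi^i(y(u+h))>0$, and so $y(u+h)\in D$,
for small $h>0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{th:exist}
For every probability measure $\nu$ on $\overline D$ there is a solution
with initial distribution $\nu$.
\end{theorem}

\begin{proof}
Let $\xi$ have distribution $\nu$ and be independent of a Brownian
motion $W$. Start $X^k$ at $\xi$ if $\xi\in D$, and at $\xi+J_k(\xi)$
otherwise. Let it follow $dX^k=b(X^k)dt+\sigma(X^k)dW$ in $D$, and jump
by $J_k(x)$ whenever it reaches a point $x\in\partial D$. Then
\[X^k=X^k(0)+Z^k+K^k,\qquad
Z^k(t):=\int_0^tb(X^k)\,ds+\int_0^t\sigma(X^k)\,dW,\]
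where $K^k$ is the sum of the jumps. Let $\lambda^k$ be the sum of their
lengths.

For large $k$ the jump times cannot accumulate. Indeed, the coefficients
are bounded on $\overline D$, so $Z^k$ would have a limit at the first
accumulation time. By Lemma \ref{le:osc} with $\epsilon=1$, $\lambda^k$
would stay bounded up to that time, contradicting $\inf|J_k|>0$.

The sequence $\{Z^k\}$ is tight in the space of continuous paths. Lemma
\ref{le:osc} bounds the increments of $\lambda^k$, and hence those of
$K^k$ and $X^k$, in terms of the modulus of continuity of $Z^k$. So a
subsequence of $(X^k,Z^k,K^k,\lambda^k,W)$ converges in distribution to
a continuous process $(X,Z,K,\bar\lambda,W)$. By Skorohod's
representation we may assume that the convergence is almost sure and
locally uniform. The increments of $W$ after time $t$ remain independent
of the history of the limit up to time $t$. By convergence of stochastic
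integrals \citep[Theorem 2.2]{KP91},
$Z=\int b(X)\,ds+\int\sigma(X)\,dW$. Also $X=X(0)+Z+K$ takes values in
$\overline D$, and $X(0)$ has distribution $\nu$.

Let $\lambda\leq\bar\lambda$ be the total variation process of $K$. Put
\[\gamma(t):=\lim_{n\to\infty}
\frac{K(t)-K(t-1/n)}{\lambda(t)-\lambda(t-1/n)}\]
where this limit exists, and $\gamma(t):=0$ elsewhere. By Lebesgue's
differentiation theorem, $K=\int\gamma\,d\lambda$ and $|\gamma|=1$
$d\lambda$-a.e. If $X(t)\in D$, then $K$ is constant near $t$. Suppose
that $X(t)\in\partial D$, and let $v$ satisfy $v\cdot g\geq0$ for all
$g\in G(X(t))$. For each $\epsilon>0$, (J) shows that
$(v+\epsilon e(X(t)))\cdot K$ is nondecreasing near $t$. Hence
$v\cdot\gamma(t)\geq0$. Since $G(X(t))$ is a closed convex cone, it
contains $\gamma(t)$. Thus (\ref{eq:SDER}) holds.
\end{proof}

\subsection{Uniqueness}

We use the following result for smooth domains. It is the case of a
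single face in Theorem 5.1 and Corollary 5.2 (Case 2) of \citet{DI93};
see also \citet{DI08}. We state it in the usual Yamada--Watanabe form.

\begin{theorem}[Dupuis and Ishii]\label{th:DI}
Let $O$ be a bounded $C^1$ domain with inward normal $n$. Let $g$, $b$
and $\sigma$ be Lipschitz, with $g\cdot n>0$ on $\partial O$. Given an
$\{\F_t\}$-Brownian motion $W$ and an $\F_0$-measurable initial value
$\xi\in\overline O$, equation (\ref{eq:SDER}) in $O$, with direction of
reflection $g$, has exactly one adapted solution. This solution is a
Borel function of $(\xi,W)$, and the function does not depend on the
probability space.
\end{theorem}

Let $T:=\inf\{t\geq0:X(t)\in\V\}$.

\begin{lemma}\label{le:stopped}
There is a Borel family $\{Q_x\}_{x\in\overline D}$ of distributions on
continuous paths with the following property. For every solution $X$ and
stopping time $\tau$, on $\{\tau<\infty\}$, the process $X(\tau+\cdot)$
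stopped at its first visit to $\V$ has conditional distribution
$Q_{X(\tau)}$ given $\F_\tau$.
\end{lemma}

\begin{proof}
Put $F^i:=\bigcup_{j\neq i}\partial D^j$, so that
$\overline D\cap\bigcap_iF^i=\V$. Let $i_0,i_1,\dots$ run periodically
through $1,\dots,m$, and set
\[\tau_0:=0,\qquad\tau_{n+1}:=\inf\{t\geq\tau_n:X(t)\in F^{i_n}\}.\]
Then $\tau_n\leq T$. If $\lim\tau_n$ is finite, then $X(\lim\tau_n)$
belongs to every $F^i$ by continuity. Hence $\tau_n\uparrow T$.

Between $\tau_n$ and $\tau_{n+1}$, $X$ solves the equation in the smooth
domain $D^{i_n}$ with direction $g^{i_n}$. By Theorem \ref{th:DI}, this
piece can be continued after $\tau_{n+1}$ to a solution in $D^{i_n}$,
and the result is a fixed Borel function of $X(\tau_n)$ and
$W(\tau_n+\cdot)-W(\tau_n)$. Stopping it at $F^{i_n}$ recovers the
piece. By induction, $X(\cdot\wedge\tau_n)$ is a Borel function of
$(X(0),W)$, the same for all solutions. Letting $n\to\infty$, we get
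$X(\cdot\wedge T)=\Psi(X(0),W)$ for a fixed Borel map $\Psi$. Let $Q_x$
be the distribution of $\Psi(x,W)$, and apply this identity to
$X(\tau+\cdot)$, using Remark \ref{re:basic}(a).
\end{proof}

In the next three lemmas $0$ is a corner.

\begin{lemma}\label{le:cross}
There are $p>0$ and $r_1>0$ such that, for $r\leq r_1$ and any solution
starting at a point of $S_r$, the following event has probability at
least $p$: there are times $t_1<t_2\leq1$ such that $X(t_1)$ and
$X(t_2)$ lie on opposite sides,
\[0<|X|\leq e^8r\ \text{ on }[0,t_2],\qquad\text{and}\qquad
|X|>r\ \text{ on }[t_1,t_2].\]
\end{lemma}

\begin{proof}
Let $e^8r<r_0$. Put $w:=\theta_1(r)-\theta_0(r)\in(0,4]$, $\ell:=rw$,
and
\[\Phi(z):=\frac{\log z-\log r-\mathrm i\theta_0(r)}{w},\qquad
Y(t):=\Phi(X(\ell^2t)),\]
with the branch of the argument given by Lemma \ref{le:polar}. We stop
$Y$ when $|Y_1|=2$. Until then $e^{-8}r\leq|X|\leq e^8r$. Let us verify
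Condition \ref{co:Y}, with $\kappa$ as in Condition \ref{co:G}.

The map $\Phi$ sends the two sides to the graphs of
\[h_j(s):=\frac{\theta_j(re^{ws})-\theta_0(r)}{w},\qquad j=0,1.\]
We have $h_j(0)=j$ and $h_j'(s)=re^{ws}\theta_j'(re^{ws})$. By Lemma
\ref{le:polar}, for small $r$ we have $|h_j'|\leq\delta/2$ on $[-2,2]$,
and hence $|h_j-j|\leq\delta$.

Since $\Phi$ preserves angles, the transformed unit direction of
reflection $v$ has scalar product at least $2\kappa$ with the inward
unit normal of $\Sigma$. That normal is within $\delta/2\leq\kappa$ of
$(0,1)$ on the lower side, and of $(0,-1)$ on the upper side. This gives
(ii).

For $e^{-8}r\leq|z|\leq e^8r$,
\[\ell|\Phi'(z)|=\frac r{|z|}\in[e^{-8},e^8],\qquad
\ell^2|\Phi''(z)|=\frac{wr^2}{|z|^2}\leq4e^{16}.\]
As $b$, $\sigma$ and $\sigma^{-1}$ are bounded on $\overline{B_{r_0}}$,
It\^o's formula and Brownian scaling give (i), with $\Lambda$
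independent of $r$.

Now apply Theorem \ref{th:strip}. Note that $Y_1>0$ means $|X|>r$, and
that $2\ell^2\leq1$ for small $r$.
\end{proof}

Fix $\beta>0$. For a bounded Borel function $f$ on $\overline D$, define
\[Rf(x):=\int Q_x(d\omega)\int_0^\infty\beta e^{-\beta t}f(\omega(t))\,dt.\]
This function is bounded and Borel, and does not depend on a choice of
solution. Note that $Rf(0)=f(0)$.

\begin{lemma}[Harnack inequality]\label{le:harnack}
Let $\rho\leq r_0$. Suppose that $f=0$ and $u:=Rf\geq0$ on
$\overline D\cap\overline{B_\rho}$. Then, with $H:=2e^\beta/p$,
\[u(y)\leq Hu(x)\qquad\text{for all }x,y\in S_r,\quad
0<r<r_1\wedge e^{-8}\rho.\]
\end{lemma}

\begin{proof}
For a solution $X$ starting at a point of $S_r$, let $\eta\leq T$ be the
exit time from $\{0<|z|<\rho\}$, and put
$M(t):=e^{-\beta(t\wedge\eta)}u(X(t\wedge\eta))$. By Lemma
\ref{le:stopped}, for every finite stopping time $\tau$,
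\[M(\tau)=\E\Big[\int_0^\infty\beta e^{-\beta t}f(X(t\wedge T))\,dt\,
\Big|\,\F_{\tau\wedge\eta}\Big].\]
Two optional processes that agree almost surely at each finite stopping
time are indistinguishable, by the section theorem
\citep[Theorem IV.5.5]{RY99}. Hence $M$ is a bounded, nonnegative, right
continuous martingale.

We may assume $u(y)>0$. Start $X$ at $y$. If $M$ reached $[0,u(y)/2]$
almost surely, optional stopping would give $u(y)\leq u(y)/2$. So there
is a sample path along which $M>u(y)/2$ at all times. On this path
$\eta<\infty$, because $u$ is bounded, and $X(\eta)\neq0$, because
$u(0)=0$. Let $\Gamma$ be the part of this path between its last visit
to $S_r$ before $\eta$ and the time $\eta$. Then $u>u(y)/2$ on $\Gamma$,
and $\Gamma$ joins $S_r$ to $S_\rho$ within
\[A:=\{z\in\overline D:r\leq|z|\leq\rho\}.\]

Keep the curve $\Gamma$ fixed, and now start $X$ at $x$. By Lemma
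\ref{le:polar}, $A$ is homeomorphic to a rectangle, with $S_r$ and
$S_\rho$ as one pair of opposite edges and the two sides as the other.
So every path in $A$ that joins the two sides meets $\Gamma$. On the
event of Lemma \ref{le:cross}, the hitting time $\tau$ of $\Gamma$
therefore satisfies $\tau\leq1\wedge\eta$. Hence
\[u(x)=\E[M(\tau\wedge1)]\geq p\,e^{-\beta}u(y)/2.\]
\end{proof}

\begin{lemma}\label{le:corner}
For a solution $X$ starting at $0$, let $\zeta$ be the hitting time of
$\V\setminus\{0\}$. The probability measure
\[\mu(E):=\E\int_0^\infty\beta e^{-\beta t}\one_E(X(t\wedge\zeta))\,dt\]
is the same for all such solutions.
\end{lemma}

\begin{proof}
Fix $\rho\leq r_0$ and a Borel set
$E\subseteq F:=\overline D\setminus\overline{B_\rho}$. Put $u:=R\one_E$
and $u_0:=R\one_F$, so that $0\leq u\leq u_0$.

For $r<\rho$, cut the path of $\hat X:=X(\cdot\wedge\zeta)$ at the times
$t_0:=0$ and
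\[s_k:=\inf\{t\geq t_{k-1}:|\hat X(t)|=r\},\qquad
t_k:=\inf\{t\geq s_k:\hat X(t)=0\},\qquad k\geq1.\]
By continuity $s_k\to\infty$, and $\hat X$ visits $F$ only during the
intervals $[s_k,t_k)$. If $s_k<\infty$, consider the first corner
reached after $s_k$, if any. Either it is $0$ and the interval ends, or
$\hat X$ stays there forever. So, by Lemma \ref{le:stopped}, the $k$-th
interval contributes $\E[e^{-\beta s_k}u(X(s_k))]$ to $\mu(E)$. The same
holds for $F$ and $u_0$. Thus
\begin{equation}\label{eq:exc}
\mu(E)=\int_{S_r}u\,d\chi_r,\qquad\mu(F)=\int_{S_r}u_0\,d\chi_r,
\end{equation}
where $\chi_r:=\sum_k\E[e^{-\beta s_k};X(s_k)\in\cdot\,]$. The measure
$\chi_r$ might depend on the solution, but the number
\[a:=\sup\{s\in[0,1]:u\geq su_0\text{ in some neighborhood of }0\}\]
does not. We claim that
\begin{equation}\label{eq:ratio}
\mu(E)=a\,\mu(F).
\end{equation}

Taking $r$ small in (\ref{eq:exc}) gives $\mu(E)\geq a\mu(F)$, which
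settles the case $a=1$. Otherwise let $0<\epsilon<1-a$ and
\[v:=u-(a-\epsilon)u_0=R\big(\one_E-(a-\epsilon)\one_F\big).\]
By the definition of $a$, $v\geq0$ on
$\overline D\cap\overline{B_{\rho'}}$ for some $\rho'\in(0,\rho]$, and
there are points $x\neq0$ arbitrarily close to $0$ with
$v(x)<2\epsilon u_0(x)$. Choose one with
$r:=|x|<r_1\wedge e^{-8}\rho'$. Lemma \ref{le:harnack}, applied to $v$
and to $u_0$, gives
\[v(y)\leq Hv(x)\leq2\epsilon Hu_0(x)\leq2\epsilon H^2u_0(y),
\qquad y\in S_r.\]
Integrating against $\chi_r$, we obtain
$\mu(E)-(a-\epsilon)\mu(F)\leq2\epsilon H^2\mu(F)$. Since $H$ does not
depend on $\epsilon$, (\ref{eq:ratio}) follows.

If $\mu'$ comes from another solution, (\ref{eq:ratio}) gives
$\mu(E)\mu'(F)=\mu'(E)\mu(F)$. Keep $E$ fixed and let $\rho\to0$. By
Remark \ref{re:basic}(b), neither measure charges $\{0\}$, so $\mu(F)$
and $\mu'(F)$ tend to $1$. Hence $\mu(E)=\mu'(E)$ for every Borel set
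$E$ at positive distance from $0$, and $\mu=\mu'$.
\end{proof}

\begin{theorem}\label{th:uniq}
Assume Conditions \ref{co:D}, \ref{co:G} and \ref{co:A}. For every
initial distribution on $\overline D$, equation (\ref{eq:SDER}) has a
solution, and all solutions with that initial distribution have the same
distribution. Every solution is a strong Markov process.
\end{theorem}

\begin{proof}
Existence is Theorem \ref{th:exist}. Fix a continuous function $f$ on
$\overline D$ and $\beta>0$. For a solution $X$, put
\[L(X):=\E\int_0^\infty\beta e^{-\beta t}f(X(t))\,dt.\]

Suppose first that $X$ starts at a corner $c$. Let $\zeta$ and $\mu_c$
be as in Lemma \ref{le:corner} for that corner. For a corner $c'\neq c$
we have $\mu_c(\{c'\})=\E[e^{-\beta\zeta};X(\zeta)=c']$. Splitting the
integral at $\zeta$ gives
\[L(X)=\int_{\overline D\setminus\V}f\,d\mu_c
+\sum_{c'\in\V:\ \mu_c(\{c'\})>0}\mu_c(\{c'\})\,L(X^{c'}).\]
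Here $X^{c'}$ is $X(\zeta+\cdot)$ under the probability measure with
density proportional to $e^{-\beta\zeta}\one_{\{X(\zeta)=c'\}}$. By
Remark \ref{re:basic}(a), it is a solution starting at $c'$. Let
$\Delta<\infty$ be the supremum of $|L(X)-L(X')|$ over all pairs of
solutions that start at a common corner. By Lemma \ref{le:corner},
\[\Delta\leq\Delta\max_{c\in\V}\mu_c(\V).\]
Since $\zeta>0$, we have $\mu_c(\V)=\E[e^{-\beta\zeta}]<1$ for each of
the finitely many corners. So $\Delta=0$: all solutions starting at $c$
give the same value $L_c$.

For a solution with an arbitrary initial distribution $\nu$, splitting
in the same way at $T$ gives
\[L(X)=\E\Big[\int_0^T\beta e^{-\beta t}f(X(t))\,dt
+e^{-\beta T}L_{X(T)}\Big]=\int V_\beta\,d\nu.\]
By Lemma \ref{le:stopped}, $V_\beta$ is a bounded Borel function that
does not depend on the solution.

This holds for all $\beta>0$, and $\E f(X(t))$ is continuous in $t$. By
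uniqueness of Laplace transforms, $P_tf(x):=\E f(X(t))$ is the same for
all solutions starting at $x$. Its Laplace transform $V_\beta(x)/\beta$
is Borel in $x$, and hence so is $P_tf(x)$, by Laplace inversion.
Comparing transforms once more, we get $\E f(X(t))=\int P_tf\,d\nu$ for
every solution.

We conclude as in Theorem 4.4.2 of \citet{EK86}. Let $\tau$ be a finite
stopping time. Apply the last identity to $X(\tau+\cdot)$, conditioned
on an arbitrary event of $\F_\tau$ of positive probability. This yields
\[\E[f(X(\tau+t))\mid\F_\tau]=P_tf(X(\tau)).\]
So every solution is strong Markov with the same transition function,
and its distribution is determined by $\nu$.
\end{proof}

\appendix
\section{Proof of the crossing estimate}\label{sec:app}

\noindent{\bf Proof of Theorem \ref{th:strip}.}
By symmetry about the line $y_2=1/2$, we may assume $y_2\leq1/2$. Extend
$Z$ beyond $\eta$ by taking $\tilde b=0$ and $\tilde\sigma$ equal to the
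identity. Let $\varphi$ be linear on $[0,1]$ and on $[1,2]$, with
\[\varphi(0)=y,\qquad\varphi(1)=(1,-10\delta),\qquad\varphi(2)=(1,2).\]
Put $\xi:=y+Z-\varphi$, so that $Y=\varphi+\xi+K$ up to time
$\eta\wedge2$. We show that the event
\[\Omega_0:=\{|\xi(t)|<\delta\text{ for all }t\leq2\}\]
has probability bounded below, and that the crossing occurs on it.

\medskip
\noindent{\em The probability of $\Omega_0$.}
This is the standard support estimate; we include a proof. Let
$q:=\delta^2-|\xi|^2$, and let $\tau_0$ be the first zero of $q$, or $2$
if there is none in $[0,2]$. Note that $|\varphi'|\leq3$ and
$\delta\leq1/52$. Before $\tau_0$, the drift of $q^2$ is
\begin{align*}
4|\tilde\sigma^T\xi|^2
-2q\big(2\xi\cdot(\tilde b-\varphi')
+\operatorname{tr}\tilde\sigma\tilde\sigma^T\big)
&\geq\frac{4(\delta^2-q)}{\Lambda}-6\Lambda q\\
&\geq\frac{4\delta^2}{\Lambda}-10\Lambda q\ \geq\ -Cq^2,
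\end{align*}
where $C:=25\Lambda^3/(4\delta^2)$. So $e^{Ct}q(t)^2$, stopped at
$\tau_0$, is a bounded submartingale. Therefore
\[\delta^4\leq\E\big[e^{C\tau_0}q(\tau_0)^2\big]
\leq e^{2C}\delta^4\,\P(\Omega_0),\]
and $\P(\Omega_0)\geq p:=e^{-2C}$.

\medskip
\noindent{\em The crossing.}
Work on $\Omega_0$. Let $t_2$ be the minimum of $2$, $\eta$ and the
hitting time of the upper side. On $[0,t_2]$, $K$ changes only when $Y$
is on the lower side, and $\kappa|K|\leq K_2$. When $Y(t)$ is on the
lower side,
\begin{equation}\label{eq:push}
K_2(t)=Y_2(t)-\xi_2(t)-\varphi_2(t)\leq2\delta+10\delta\,(t\wedge1).
\end{equation}
The right hand side is nondecreasing, so this bound on $K_2(t)$ holds
for all $t\leq t_2$. Consequently
\[|Y-\varphi|\leq\delta+12\delta/\kappa\leq1/4\qquad\text{on }[0,t_2].\]

It follows that $|Y_1|\leq5/4$ on $[0,t_2]$, so $t_2<\eta$. Also
$t_2<2$, since otherwise $Y_2(2)\geq7/4>1+\delta$. Hence $Y(t_2)$ is on
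the upper side. Moreover $t_2>1$, because $Y_2\leq3/4<1-\delta$ on
$[0,t_2\wedge1]$.

By (\ref{eq:push}), $K_2(1/2)\leq7\delta$, whereas
\[K_2(1)=Y_2(1)-\xi_2(1)+10\delta\geq8\delta.\]
So $Y$ is on the lower side at some time $t_1\in[1/2,1]$. Finally, on
$[t_1,t_2]$ we have $Y_1\geq\varphi_1-1/4\geq1/4$.
\hfill$\Box$

\end{document}
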